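\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\clone}{\langle\cF\rangle_{\#}}
\newcommand{\posQ}{\mathbb{Q}_{\geq 0}}
\newcommand{\EQ}{\mathrm{EQ}}
\newcommand{\FP}{\ensuremath{\mathrm{FP}}}
\newcommand{\LSM}{\ensuremath{\mathsf{LSM}}}
\newcommand{\nP}{\ensuremath{\mathrm{\#P}}}
\newcommand{\nBIS}{\ensuremath{\mathrm{\#BIS}}}
\newcommand{\nIS}{\ensuremath{\mathrm{\#IS}}}
\newcommand{\nSAT}{\ensuremath{\mathrm{\#SAT}}}
\newcommand{\nCSP}{\ensuremath{\mathrm{\#CSP}}}
\newcommand{\nDown}{\ensuremath{\mathrm{\#Downsets}}}
\newcommand{\APred}{\leq_{\mathrm{AP}}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\Zivny}{\v{Z}ivn\'y}

\newtheorem{theorem}{Theorem}
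\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A direct proof of the approximation classification\\
for conservative counting CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Dyer, Goldberg, Jerrum, Lu, McQuillan and Richerby classified the
complexity of approximating conservative weighted counting CSPs over an
arbitrary finite domain. Their proof draws on the dichotomy for exact
counting, the classification of the Boolean case and the structure theory
of valued CSPs. We give a short proof of the whole classification that
needs none of these. After local consistency has been enforced, the signs
of $2\times2$ determinants and a lexicographic rule give each variable a
total order on its values. In these orders, every constraint is
log-supermodular. All three easiness results follow from this fact, and
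the hardness results come from rescaling one $2\times2$ matrix. The only
results we import are standard reductions concerning \nSAT{} and \nBIS{}.
\end{abstract}

\section{Introduction}

An instance of the weighted counting constraint satisfaction problem
$\nCSP(\cF)$ applies functions from a fixed language $\cF$ to tuples of
variables, which range over a finite domain $D$. The weight of an
assignment is the product of the resulting function values, and the task
is to find the total weight of all assignments.

For example, take $D=\{0,1\}$ and let $\cF$ contain just the disequality
function. An instance is then a graph, and the task is to count its proper
two-colourings. Disequality is not log-supermodular under either order on
$D$. But if an instance has any solution, its graph is bipartite, and we
can use the order $0<1$ on one side and $1<0$ on the other. Every
constraint then looks like equality, which is log-supermodular. Our proof
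rests on a general method for choosing such orders.

The complexity of exact evaluation is known for all non-negative
weights~\cite{Bulatov,DR,CCL}. For approximation, two reference problems
are \nSAT{} and \nBIS{}, which count satisfying assignments of CNF formulas
and independent sets of bipartite graphs, respectively~\cite{DGGJ}.
Bulatov, Dyer, Goldberg, Jerrum and McQuillan~\cite{LSM} treated Boolean
languages that are \emph{conservative}, meaning that they contain every
unary function. Chen, Dyer, Goldberg, Jerrum, Lu, McQuillan and
Richerby~\cite{Chen} extended this to all finite domains. Their
classification, stated precisely as Theorem~\ref{thm:main}, has the
following shape.
\begin{itemize}
\item ``Weakly log-modular'' languages can be evaluated exactly in
polynomial time.
\item The other ``weakly log-supermodular'' languages are \nBIS{}-hard, and
they reduce to Boolean log-supermodular languages. If all arities are at
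most two, they are \nBIS{}-equivalent.
\item All remaining languages are \nSAT{}-equivalent.
\end{itemize}

We prove this theorem from first principles. The main step,
Theorem~\ref{thm:order}, says that an instance over a weakly
log-supermodular language becomes log-supermodular once we delete locally
inconsistent tuples and order the values of each variable suitably.

Two observations keep the proof short. First, weak log-supermodularity is
an inequality with one exception, for matrices with zero diagonal. In a
consistent instance, we need only compare a variable with itself through
matrices with positive diagonal, so the exception never arises. Second, the
determinants force certain pairs of values to be ordered alike, and if all
remaining choices are made lexicographically, the result is automatically
transitive.

\subsection{Previous work}

The proof in~\cite{Chen} takes its hardness results from the Boolean
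classification~\cite{LSM}, and its exact algorithm from the dichotomy of
Cai, Chen and Lu~\cite{CCL}. For the middle case, it passes to an
optimisation problem and obtains a majority polymorphism from the work of
Takhanov~\cite{Takhanov}. It then constructs an STP/MJN multimorphism and a
multisorted tournament pair following Kolmogorov and \Zivny~\cite{KZ}, and
converts the tournaments to total orders following Cohen, Cooper and
Jeavons~\cite{CCJ}. Section~\ref{sec:order} replaces this whole sequence.
Thapper and \Zivny~\cite{TZ} have since simplified the dichotomy for
conservative valued CSPs. Their route goes through a majority operation to
a linear programming algorithm, whereas counting calls for a reduction that
preserves the weight of every solution.

Although we use none of these theorems, we borrow several ideas.
\begin{itemize}
\item Graphs on ordered pairs of values appear in~\cite{Takhanov,KZ} and in
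Hell and Rafiey's work on min-max orderings~\cite{HR}. Our relation $\sim$
is a version attached to a consistent instance. Local consistency is also
the first step of the algorithms in~\cite{CCJ,KZ}.
\item The lexicographic rule is modelled on Hell and Huang's method for
orienting comparability graphs~\cite{HH}. The way we move a triangle in
Lemma~\ref{lem:orders} has counterparts in that theory~\cite{Golumbic} and
in~\cite{CCJ,HR}.
\item Lemma~\ref{lem:lsm} is a reduction to two coordinates, in the style
of Topkis~\cite{Topkis} and of~\cite{KZ}.
\item The recursion in Section~\ref{sec:fp} resembles the algorithm of
G\"obel, Goldberg, McQuillan, Richerby and Yamakami~\cite{GGMRY} for
unweighted binary constraints.
\item Trimming constraints, taking high powers of them, multiplying a
matrix by its transpose and the Boolean encoding of Section~\ref{sec:easy}
are all used in~\cite{Chen}. The hardness gadgets are of the kind used
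in~\cite{LSM}. Lemma~\ref{lem:monge} is a form of the known decomposition
of Monge matrices~\cite{RW,CCJK}, for which we include a proof.
\end{itemize}

\subsection{Preliminaries and statement of results}

Fix a finite set $D$ with $|D|\geq2$. A \emph{weighted constraint language}
$\cF$ is a set of functions $D^r\to\posQ$ of various arities $r$. It is
\emph{conservative} if it contains all functions $D\to\posQ$. The
\emph{support} of a function is the set of tuples on which it is positive.

Let $\cG$ be a finite language. An instance $I$ of $\nCSP(\cG)$ has
variables $1,\dots,n$ and constraints $(F_t,\sigma_t)$ for $1\leq t\leq m$.
Here $F_t\in\cG$, and the \emph{scope} $\sigma_t$ is a tuple of variables,
possibly with repetitions, whose length is the arity of $F_t$. The size of
$I$ is $n+m$, and the required output is
\[
 Z(I)=\sum_{\vx\in D^n}W(\vx),\qquad\text{where}\qquad
 W(\vx)=\prod_{t=1}^m F_t(\vx[\sigma_t]).
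\]
We call $\vx$ a \emph{solution} if $W(\vx)>0$. Constraints of arity zero
are constant factors, and we ignore them.

Let $\EQ$ be the $0/1$-valued equality function. The \emph{functional
clone} $\clone$ consists of the functions obtained by multiplying finitely
many constraints over $\cF\cup\{\EQ\}$ and summing over some of the
variables. It is closed under products and summation. For a binary function
$F$, we write
\[
 \Delta_F(a,b;c,d)=F(a,c)F(b,d)-F(a,d)F(b,c).
\]

\begin{definition}
A language $\cF$ is \emph{weakly log-modular} if every binary $F\in\clone$
and all $a,b\in D$ satisfy
\begin{equation}\label{eq:wlm}
 \Delta_F(a,b;a,b)=0,\quad\text{or}\quad F(a,a)=F(b,b)=0,
 \quad\text{or}\quad F(a,b)=F(b,a)=0.
\end{equation}
It is \emph{weakly log-supermodular} if they all satisfy
\begin{equation}\label{eq:wlsm}
 \Delta_F(a,b;a,b)\geq0\quad\text{or}\quad F(a,a)=F(b,b)=0.
\end{equation}
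\end{definition}

Note that \eqref{eq:wlm} implies \eqref{eq:wlsm}.

\begin{definition}
A non-negative function $F$ on a product of totally ordered sets is
\emph{log-supermodular} if
$F(\vx)F(\vy)\leq F(\vx\wedge\vy)F(\vx\vee\vy)$ for all $\vx,\vy$, where
$\wedge$ and $\vee$ are the coordinatewise minimum and maximum. \LSM{}
denotes the set of log-supermodular functions $\{0,1\}^r\to\posQ$, of all
arities.
\end{definition}

The support of a log-supermodular function is closed under $\wedge$ and
$\vee$.

We write $X\APred Y$ if there is an approximation-preserving
reduction~\cite{DGGJ} from $X$ to $Y$. This is a randomised algorithm that,
given an approximation oracle for $Y$, approximates $X$ within a factor
$e^{\pm\varepsilon}$ with probability at least $3/4$. Its running time and
the reciprocals of the tolerances it requests must be polynomial in the
input size and $1/\varepsilon$. We then say that $X$ is \emph{$Y$-easy} and
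that $Y$ is \emph{$X$-hard}. Two problems are \emph{equivalent} if each
reduces to the other. A problem is \emph{\LSM-easy} if it is
$\nCSP(\cG')$-easy for some finite $\cG'\subset\LSM$.

Let \nIS{} be the problem of counting the independent sets of a graph, and
\nDown{} that of counting the downward-closed subsets of a finite partial
order. The following lemma contains everything that we take from the
literature.

\begin{lemma}[Dyer, Goldberg, Greenhill and Jerrum~\cite{DGGJ}]
\label{lem:dggj}
Every problem in \nP{} is \nSAT-easy. The problem \nIS{} is
\nSAT-equivalent, and \nDown{} is \nBIS-equivalent.
\end{lemma}

Here is the theorem to be proved.

\begin{theorem}[Chen et al.~\cite{Chen}]\label{thm:main}
Let $\cF$ be a conservative weighted constraint language, and let $\cG$
range over its finite subsets.
\begin{enumerate}
\item If $\cF$ is weakly log-modular, then every $\nCSP(\cG)$ is in \FP.
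\item If $\cF$ is weakly log-supermodular but not weakly log-modular, then
every $\nCSP(\cG)$ is \LSM-easy and some $\nCSP(\cG)$ is \nBIS-hard.
\item If, in case~2, all functions in $\cF$ have arity at most two, then
every $\nCSP(\cG)$ is \nBIS-easy and some $\nCSP(\cG)$ is \nBIS-equivalent.
\item If $\cF$ is not weakly log-supermodular, then every $\nCSP(\cG)$ is
\nSAT-easy and some $\nCSP(\cG)$ is \nSAT-equivalent.
\end{enumerate}
\end{theorem}

Section~\ref{sec:hard} deals with hardness and \nSAT-easiness.
Section~\ref{sec:order} constructs the orders. We use them for membership
in \FP{} in Section~\ref{sec:fp}, and for the remaining reductions in
Section~\ref{sec:easy}.

\section{Hardness results}\label{sec:hard}

\begin{theorem}\label{thm:hard}
Let $\cF$ be conservative.
\begin{itemize}
\item If $\cF$ is not weakly log-supermodular, then $\nCSP(\cG)$ is
\nSAT-hard for some finite $\cG\subset\cF$.
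\item If $\cF$ is not weakly log-modular, then $\nCSP(\cG)$ is \nBIS-hard
for some finite $\cG\subset\cF$.
\item $\nCSP(\cG)$ is \nSAT-easy for every finite $\cG\subset\cF$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $F\in\clone$ and $a,b\in D$ violate \eqref{eq:wlm}. Then $a\neq b$, and
we rename these elements $0$ and $1$. There are two cases, and a violation
of \eqref{eq:wlsm} falls into the first.
\begin{enumerate}
\item[(i)] $\Delta_F(0,1;0,1)<0$. Then $F(0,1),F(1,0)>0$. Exchanging the
names $0$ and $1$ if necessary, we also have $F(0,0)>0$.
\item[(ii)] $\Delta_F(0,1;0,1)>0$. Then $F(0,0),F(1,1)>0$. Transposing $F$
if necessary, we also have $F(0,1)>0$.
\end{enumerate}
Use unary functions to scale the rows and columns of $F$ so that the three
positive entries just identified become $1$. This gives $G\in\clone$ whose
matrix on $\{0,1\}$ is
\[
 \text{(i)}\ \begin{pmatrix}1&1\\1&\theta\end{pmatrix}
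 \qquad\text{or}\qquad
 \text{(ii)}\ \begin{pmatrix}1&1\\\theta&1\end{pmatrix}.
\]
Scaling preserves the sign of the determinant, so $0\leq\theta<1$.

In case~(i), take a graph on $n$ vertices and place $k$ copies of $G$ on
each edge. In case~(ii), take a partial order on $n$ elements and place $k$
copies of $G(x_u,x_v)$ on each pair $u>v$. Restrict all variables to
$\{0,1\}$ by unary constraints. Let $N\geq1$ be the number of independent
sets or downsets, respectively. Their indicator vectors have weight $1$,
and all other Boolean vectors have weight at most $\theta^k$. So, for a
suitable $k=O(n+\log(1/\varepsilon))$,
\[
 N\leq Z\leq N+2^n\theta^k\leq e^{\varepsilon/2}N .
\]
Now replace each copy of $G$ by its defining formula, with fresh variables
for those that are summed over, and remove $\EQ$ constraints by merging
variables. This leaves $Z$ unchanged and gives an instance over a fixed
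finite $\cG\subset\cF$. One oracle call with tolerance $\varepsilon/2$
shows that $\nIS\APred\nCSP(\cG)$ in case~(i), and that
$\nDown\APred\nCSP(\cG)$ in case~(ii). The first two claims follow from
Lemma~\ref{lem:dggj}, since \nBIS{} is a special case of \nIS.

For the third, let $L$ be a common denominator of the values of the
functions in $\cG$. Then $L^mZ(I)$ is a \nP{} function of $I$, and
Lemma~\ref{lem:dggj} applies again.
\end{proof}

\section{Total orders and weak log-supermodularity}\label{sec:order}

Throughout this section, $\cF$ is conservative and weakly log-supermodular,
$\cG\subset\cF$ is finite, and $I$ is an instance of $\nCSP(\cG)$. By
adding unary constraints with constant value $1$, we may assume that every
variable occurs in some scope.

We begin by enforcing local consistency. Given relations
$R_{ij}\subseteq D^2$ for all $1\leq i,j\leq n$, define the \emph{trimmed
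constraints}
\[
 F'_t(\va)=\begin{cases}
 F_t(\va)&\text{if $(a_p,a_q)\in R_{\sigma_t(p)\sigma_t(q)}$ for all
 positions $p,q$,}\\
 0&\text{otherwise.}\end{cases}
\]
The case $p=q$ is included, here and below. We write $\circ$ for
composition of relations.

\begin{lemma}\label{lem:cons}
In polynomial time, we can compute relations $R_{ij}$ and sets
$D_i\subseteq D$ with the following properties.
\begin{enumerate}
\item[(C1)] Each $R_{ij}$ is the support of some binary $H_{ij}\in\clone$,
and contains $(x_i,x_j)$ for every solution $\vx$.
\item[(C2)] $R_{ii}=\{(a,a)\mid a\in D_i\}$, $R_{ji}$ is the transpose of
$R_{ij}$, and $R_{ik}\subseteq R_{ij}\circ R_{jk}$ for all $i,j,k$.
\item[(C3)] The projection of the support of $F'_t$ onto any positions
$p,q$ is $R_{\sigma_t(p)\sigma_t(q)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Initially, let $R_{ii}$ be equality on $D$, and let $R_{ij}=D^2$ for
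$i\neq j$. While some inclusion in (C2) fails, replace $R_{ik}$ by
$R_{ik}\cap(R_{ij}\circ R_{jk})$. While (C3) fails, replace the relation
concerned by the projection. Update the transposed relation each time, and
continue until neither rule applies. Every step deletes a pair, so there
are at most $n^2|D|^2$ steps.

No step deletes a pair used by a solution. Moreover, since all weights are
non-negative, multiplying functions intersects their supports, and summing
over a variable projects the support. So (C1) holds throughout. The
functions $H_{ij}$ need not be computed.
\end{proof}

Fix these relations. By (C1), $W(\vx)=\prod_tF'_t(\vx[\sigma_t])$ for all
$\vx$. The inclusions $R_{ij}\subseteq R_{ii}\circ R_{ij}$ and
$R_{ii}\subseteq R_{ij}\circ R_{ji}$ show that the first projection of
$R_{ij}$ is $D_i$. By symmetry, the second is $D_j$. If some $D_i$ is empty
then $Z(I)=0$, so we assume from now on that none is.

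\begin{definition}
Let $\cK_{ij}$ be the set of binary functions in $\clone$ that are positive
on all of $R_{ij}$. An \emph{arc} is a triple $(i,a,b)$ in which $a$ and
$b$ are distinct elements of $D_i$. For two arcs, write
\[
 (i,a,b)\sim(j,c,d)\quad\text{if}\quad
 \Delta_F(a,b;c,d)>0\text{ for some }F\in\cK_{ij}.
\]
Total orders $\prec_i$ on the sets $D_i$ are \emph{compatible} if
$(i,a,b)\sim(j,c,d)$ and $a\prec_ib$ imply $c\prec_jd$.
\end{definition}

Whether $(i,a,b)\sim(j,c,d)$ holds depends only on $R_{ij}$ and $a,b,c,d$.
For fixed $\cF$, the answers form a table of at most $2^{|D|^2}|D|^4$ bits,
which we build into the algorithm. Thus $\sim$ is computable in polynomial
time.

\begin{lemma}\label{lem:equiv}
The relation $\sim$ is an equivalence relation on arcs. If
$(i,a,b)\sim(j,c,d)$, then $(i,b,a)\sim(j,d,c)$. No arc $(i,a,b)$ is
equivalent to $(i,b,a)$.
\end{lemma}

\begin{proof}
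Reflexivity is witnessed by $\EQ$, and symmetry by transposing the witness.
For transitivity, let $F$ witness $(i,a,b)\sim(j,c,d)$ and let $G$ witness
$(j,c,d)\sim(k,e,f)$. Let $U_\delta$ take the value $1$ on $\{c,d\}$ and
$\delta$ elsewhere, and put
\[
 M_\delta(x,z)=\sum_{y\in D}F(x,y)\,U_\delta(y)\,G(y,z).
\]
For rational $\delta>0$, this function is positive on
$R_{ij}\circ R_{jk}\supseteq R_{ik}$, so it lies in $\cK_{ik}$. As
$\delta\to0$, the determinant $\Delta_{M_\delta}(a,b;e,f)$ tends to
$\Delta_F(a,b;c,d)\,\Delta_G(c,d;e,f)>0$. So $M_\delta$ witnesses
$(i,a,b)\sim(k,e,f)$ when $\delta$ is small.

The second claim holds because $\Delta_F(b,a;d,c)=\Delta_F(a,b;c,d)$.
Finally, a witness $F\in\cK_{ii}$ for $(i,a,b)\sim(i,b,a)$ would have
$\Delta_F(a,b;a,b)<0$ and $F(a,a)>0$, contradicting \eqref{eq:wlsm}.
\end{proof}

\begin{lemma}\label{lem:orders}
Compatible orders exist and can be computed in polynomial time.
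\end{lemma}

\begin{proof}
Number the elements of $D$ arbitrarily and order the arcs
lexicographically. Let $\lambda(i,a,b)$ be the least arc equivalent to
$(i,a,b)$, and define
\[
 a\prec_ib\quad\Longleftrightarrow\quad\lambda(i,a,b)<\lambda(i,b,a).
\]
By Lemma~\ref{lem:equiv}, each $\prec_i$ is a tournament on $D_i$, and
\begin{equation}\label{eq:compat}
 (i,a,b)\sim(j,c,d)\quad\text{implies}\quad
 (a\prec_ib\iff c\prec_jd).
\end{equation}
It remains to show that these tournaments have no cyclic triangle. Suppose
otherwise, and choose a triangle $a\prec_ib\prec_ie\prec_ia$ for which the
pair $(i,b)$ is lexicographically least. Let $(j,c,d)=\lambda(i,a,b)$. Then
$c\prec_jd$ and $(j,c,d)<\lambda(i,b,a)\leq(i,b,a)$, so
\begin{equation}\label{eq:lex}
 (j,c)\leq(i,b).
\end{equation}
Take $F\in\cK_{ij}$ with $\Delta_F(a,b;c,d)>0$. In particular, $F(a,c)$ and
$F(b,d)$ are positive.

We claim that $F(e,c)=F(e,d)=0$. If not, each $g\in\{a,b,e\}$ has a slope
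$F(g,d)/F(g,c)$ in $[0,\infty]$, and $\Delta_F(g,g';c,d)>0$ says that $g$
has smaller slope than $g'$. The slope of $a$ is below that of $b$. So the
slope of $e$ is above that of $a$ or below that of $b$. By
\eqref{eq:compat}, $a\prec_ie$ or $e\prec_ib$, and both are false.

Now choose $f$ with $(e,f)\in R_{ij}$. Then $F(e,f)>0$, so
$f\notin\{c,d\}$. For $g\in\{a,b\}$ and $h\in\{c,d\}$, the claim gives
$\Delta_F(g,e;h,f)=F(g,h)F(e,f)$. Hence
\[
 F(g,h)>0\quad\text{implies}\quad(i,g,e)\sim(j,h,f).
\]
Taking $(g,h)=(a,c)$ gives $f\prec_jc$, and taking $(g,h)=(b,d)$ gives
$d\prec_jf$. Also $F(b,c)=0$, since otherwise we would get $c\prec_jf$.

Thus $f\prec_jc\prec_jd\prec_jf$ is a cyclic triangle. By \eqref{eq:lex}
and the choice of $(i,b)$, we have $(j,c)=(i,b)$. But then $F\in\cK_{ii}$
and $F(b,b)=0$, although $(b,b)\in R_{ii}$. This is a contradiction.
\end{proof}

Compatibility concerns only binary functions. The next lemma passes to
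arbitrary arity.

\begin{lemma}\label{lem:lsm}
Fix compatible orders. Let $\sigma$ be an $r$-tuple of variables, and let
$G\in\clone$ have arity $r$. Suppose that, for all positions $p,q$, the
support of $G$ projects onto $R_{\sigma(p)\sigma(q)}$. Then $G$ is
log-supermodular on $D_{\sigma(1)}\times\dots\times D_{\sigma(r)}$.
\end{lemma}

\begin{proof}
Suppose not, and choose $\vx,\vy$ at the least possible Hamming distance
such that
\begin{equation}\label{eq:bad}
 G(\vx)G(\vy)>G(\vx\wedge\vy)G(\vx\vee\vy).
\end{equation}
Let $P=\{p\mid x_p\prec_{\sigma(p)}y_p\}$ and
$Q=\{q\mid y_q\prec_{\sigma(q)}x_q\}$. Both sets are non-empty, by
\eqref{eq:bad}. We claim that, within the box
$B=\prod_\ell\{x_\ell,y_\ell\}$, the function $G$ vanishes except possibly
at $\vx$, $\vy$, $\vx\wedge\vy$ and $\vx\vee\vy$.

Let $\vz$ be another point of $B$ with $G(\vz)>0$. On at least one of $P$
and $Q$, it agrees with $\vx$ at some position and with $\vy$ at another.
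Exchanging $\vx$ and $\vy$ if necessary, assume that this happens on $Q$.
Let $\vw=\vx\wedge\vz$ and $\vw'=\vw\vee\vy$. Both agree with $\vz$ on $Q$.
On $P$, the first agrees with $\vx$ and the second with $\vy$. So each of
the pairs $(\vx,\vz)$, $(\vw,\vy)$ and $(\vx,\vw')$ is closer than
$(\vx,\vy)$, and satisfies the log-supermodular inequality. The first pair
gives $G(\vw)>0$. The other two give
\[
 G(\vw)G(\vy)\leq G(\vx\wedge\vy)G(\vw')
 \qquad\text{and}\qquad
 G(\vx)G(\vw')\leq G(\vw)G(\vx\vee\vy).
\]
In particular, $G(\vw')>0$. Multiplying the two inequalities and cancelling
$G(\vw)G(\vw')$ contradicts \eqref{eq:bad}, which proves the claim.

Pick $p\in P$ and $q\in Q$. Let $U_{\ell,\delta}$ take the value $1$ on
$\{x_\ell,y_\ell\}$ and $\delta$ elsewhere, and put
\[
 M_\delta(a,c)=\sum_{\vz\,:\,z_p=a,\ z_q=c}G(\vz)
 \prod_{\ell=1}^rU_{\ell,\delta}(z_\ell).
\]
For rational $\delta>0$, we have $M_\delta\in\cK_{\sigma(p)\sigma(q)}$. By
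the claim, as $\delta\to0$,
\[
 \Delta_{M_\delta}(x_p,y_p;x_q,y_q)\ \longrightarrow\
 G(\vx)G(\vy)-G(\vx\wedge\vy)G(\vx\vee\vy)>0.
\]
So $(\sigma(p),x_p,y_p)\sim(\sigma(q),x_q,y_q)$. As $p\in P$ and $q\in Q$,
this contradicts compatibility.
\end{proof}

\begin{theorem}\label{thm:order}
Under any compatible orders, every trimmed constraint $F'_t$ is
log-supermodular on $\prod_pD_{\sigma_t(p)}$. Consequently, $W$ is
log-supermodular on $D_1\times\dots\times D_n$. Moreover, the assignment
$\bot=(\min D_1,\dots,\min D_n)$ is a solution.
\end{theorem}

\begin{proof}
For each integer $N\geq1$, the function
\[
 G_N(\va)=F_t(\va)^N\prod_{p,q}H_{\sigma_t(p)\sigma_t(q)}(a_p,a_q)
\]
lies in $\clone$ and has the same support as $F'_t$. By (C3) and
Lemma~\ref{lem:lsm}, it is log-supermodular. Hence so are $G_N^{1/N}$ and
its pointwise limit as $N\to\infty$, which is $F'_t$. Multiplying the
inequalities for the constraints gives the inequality for $W$.

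The support of $F'_t$ is closed under $\wedge$, and its projection onto
position $p$ is $D_{\sigma_t(p)}$. It therefore contains $\bot[\sigma_t]$.
This holds for every $t$, so $W(\bot)>0$.
\end{proof}

\section{Tractability and weak log-modularity}\label{sec:fp}

In this section, $\cF$ is conservative and weakly log-modular. It is then
weakly log-supermodular, so Section~\ref{sec:order} applies, and we keep
its notation. Call variables $i$ and $j$ \emph{linked} if
$R_{ij}\neq D_i\times D_j$. For $a\in D_i$, let
$N_{ij}(a)=\{c\mid(a,c)\in R_{ij}\}$.

\begin{lemma}\label{lem:linked}
\begin{enumerate}
\item If $(i,a,b)\sim(j,c,d)$, then $i$ and $j$ are linked.
\item If $i$ and $j$ are linked, then the distinct sets $N_{ij}(a)$
partition $D_j$ into at least two blocks.
\item Being linked is an equivalence relation on the variables $i$ with
$|D_i|\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
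We first show that every binary $F\in\clone$ satisfies
\begin{equation}\label{eq:rigid}
 \Delta_F(a,b;c,d)>0\quad\text{implies}\quad F(a,d)=F(b,c)=0.
\end{equation}
The function $M(x,y)=\sum_{z\in\{c,d\}}F(x,z)F(y,z)$ lies in $\clone$, and
$\Delta_M(a,b;a,b)=\Delta_F(a,b;c,d)^2>0$. So only the last alternative in
\eqref{eq:wlm} can hold for $M$, and $F(a,c)F(b,c)+F(a,d)F(b,d)=0$. Since
$F(a,c)$ and $F(b,d)$ are positive, \eqref{eq:rigid} follows.

For part~1, a witness vanishes at $(a,d)$ by \eqref{eq:rigid}, so
$(a,d)\notin R_{ij}$.

For part~2, suppose that $c\in N_{ij}(a)\cap N_{ij}(b)$ and
$d\in N_{ij}(b)\setminus N_{ij}(a)$. Then $\Delta_{H_{ij}}(a,b;c,d)>0$ and
$H_{ij}(b,c)>0$, contradicting \eqref{eq:rigid}. So the sets $N_{ij}(a)$
are pairwise equal or disjoint. They are non-empty and cover $D_j$, and
they are not all equal to $D_j$.

For part~3, reflexivity and symmetry follow from (C2). Suppose that $j$ is
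linked to both $i$ and $k$. Part~2 gives two partitions of $D_j$, each with
at least two blocks. Some pair $c,d$ is separated by both. Indeed, take a
pair separated by the first partition. If it lies within one block of the
second, then any element outside that block is separated by both partitions
from at least one member of the pair.

Choose $a,b$ with $c\in N_{ij}(a)$ and $d\in N_{ij}(b)$. Then $H_{ij}$
witnesses $(i,a,b)\sim(j,c,d)$. In the same way, $(k,e,f)\sim(j,c,d)$ for
some $e,f$. By Lemma~\ref{lem:equiv} and part~1, $i$ and $k$ are linked.
\end{proof}

\begin{theorem}\label{thm:fp}
If $\cF$ is conservative and weakly log-modular, then $\nCSP(\cG)$ is in
\FP{} for every finite $\cG\subset\cF$.
\end{theorem}

\begin{proof}
We may assume that $\cG$ contains all $0/1$-valued unary functions. Given
$I$, apply Lemma~\ref{lem:cons}, and return $0$ if some $D_i$ is empty.
Otherwise, compute compatible orders, the solution $\bot$ and the classes
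of linked variables.

Let $C$ be one of these classes, and let
$\vx\in D_1\times\dots\times D_n$. Write $\vx^C$ for the assignment that
agrees with $\vx$ on $C$ and with $\bot$ elsewhere. Define $\vx^{\bar C}$
in the same way for the complement $\bar C$ of $C$. The meet and join of
these two assignments are $\bot$ and $\vx$, so Theorem~\ref{thm:order}
gives
\[
 W(\vx^C)W(\vx^{\bar C})\leq W(\bot)W(\vx).
\]
Now reverse the orders of all variables in $C$. By
Lemma~\ref{lem:linked}(1), equivalent arcs have their variables both inside
$C$ or both outside it, so the new orders are also compatible. In the new
orders, the meet and join of $\vx$ and $\bot$ are $\vx^C$ and
$\vx^{\bar C}$. Theorem~\ref{thm:order} therefore gives the opposite
inequality, and equality holds. Applying this to each class in turn, we get
\[
 \frac{W(\vx)}{W(\bot)}=\prod_C\frac{W(\vx^C)}{W(\bot)} .
\]

Choose a variable $i_C$ in each class $C$. For $a\in D_{i_C}$, form
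$I_{C,a}$ from $I$ by adding unary constraints that restrict each $j\in C$
to $N_{i_Cj}(a)$ and each $j\notin C$ to $\{\bot_j\}$. By (C1), the
solutions of $I_{C,a}$ are exactly the solutions of $I$ that take the value
$a$ at $i_C$ and agree with $\bot$ outside $C$. Summing over $\vx$ gives
\[
 Z(I)=W(\bot)\prod_C\ \sum_{a\in D_{i_C}}\frac{Z(I_{C,a})}{W(\bot)} ,
\]
which we evaluate recursively.

If $\max_j|D_j|=1$, then there are no classes and no recursive calls.
Otherwise, by Lemma~\ref{lem:linked}(2), each of the added constraints
allows fewer than $\max_j|D_j|$ values. By (C3), this maximum is then
strictly smaller in every recursive call. So the recursion has depth at
most $|D|$, and each call makes at most $n|D|$ further calls. All instances
that arise have polynomial size, so all the numbers have polynomial length.
Since $D$ is fixed, the running time is polynomial.
\end{proof}

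\section{\LSM-easiness and \nBIS-easiness}\label{sec:easy}

Theorem~\ref{thm:order} leaves us with log-supermodular functions on
chains, which are easy to encode over the Boolean domain. For the reduction
to \nBIS{}, we also need to factorise binary functions. We write $[\phi]$
for $1$ if $\phi$ holds and $0$ otherwise.

\begin{lemma}\label{lem:monge}
Let $F\colon\{0,\dots,k\}\times\{0,\dots,\ell\}\to\posQ$ be
log-supermodular, with no zero row or column. Then
\[
 F(x,y)=[y\geq\alpha(x)]\;[x\geq\beta(y)]\;u(x)\,v(y)
 \prod_{s=1}^x\prod_{t=1}^y\gamma_{st},
\]
where $\alpha$ and $\beta$ are non-decreasing integer-valued maps with
$\alpha(0)=\beta(0)=0$, the functions $u$ and $v$ take positive rational
values, and each $\gamma_{st}\geq1$ is rational.
\end{lemma}

\begin{proof}
Let $\alpha(x)$ be the least $y$ with $F(x,y)>0$, and let $\beta(y)$ be the
least $x$ with $F(x,y)>0$. Both maps are non-decreasing, because the
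support is closed under $\wedge$. Both take the value $0$ somewhere, so
$\alpha(0)=\beta(0)=0$. If $y\geq\alpha(x)$ and $x\geq\beta(y)$, then
$(x,y)=(x,\alpha(x))\vee(\beta(y),y)$ lies in the support. The converse is
immediate, so these two conditions define the support. In particular, its
rows and columns are intervals.

Put
\[
 \gamma_{st}=\frac{F(s-1,t-1)F(s,t)}{F(s-1,t)F(s,t-1)}
\]
if the denominator is positive, and $\gamma_{st}=1$ otherwise. Then
$\gamma_{st}\geq1$, by log-supermodularity. Let $G(x,y)$ be $F(x,y)$
divided by $\prod_{s\leq x,\,t\leq y}\gamma_{st}$. By construction,
$\Delta_G(s-1,s;t-1,t)=0$ whenever all four entries are positive.

The columns in which rows $s-1$ and $s$ are both positive form an interval,
so the ratio $G(s,y)/G(s-1,y)$ is constant on them. Put $u(0)=1$, and let
$u(s)/u(s-1)$ be this constant, or $1$ if the interval is empty. The
support of column $y$ is also an interval, so $G(x,y)/u(x)$ is constant on
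it. Take this constant as $v(y)$.
\end{proof}

\begin{theorem}\label{thm:easy}
Let $\cF$ be conservative and weakly log-supermodular, and let
$\cG\subset\cF$ be finite. Then $\nCSP(\cG)$ is \LSM-easy. If all functions
in $\cG$ have arity at most two, then $\nCSP(\cG)$ is \nBIS-easy.
\end{theorem}

\begin{proof}
Given $I$, apply Lemma~\ref{lem:cons}, and return $0$ if some $D_i$ is
empty. Otherwise, compute compatible orders, and rename the elements of
each $D_i$ as $0,\dots,k_i$ in increasing order. By
Theorem~\ref{thm:order}, the trimmed constraints are log-supermodular. They
belong to a finite set of functions that is independent of $I$, since each
is determined by a member of $\cG$, a subset of its support and orders on
subsets of $D$.

Encode $x_i$ by the bits $z_{i,s}=[x_i\geq s]$ for $1\leq s\leq k_i$.
Replace each $F'_t$ by the Boolean function that takes the value
$F'_t(\va)$ on the code of $\va$, and vanishes on strings that are not
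codes. The encoding preserves $\wedge$ and $\vee$, so this function is in
\LSM. Every variable occurs in some scope, so only codes of assignments can
have positive weight. The new instance therefore has value $Z(I)$, and it
uses a fixed finite subset of \LSM. This proves the first claim.

Now suppose that all arities are at most two. Use the same bits, with the
implications $z_{i,s+1}\Rightarrow z_{i,s}$ to ensure that they form codes.
By (C3), unary trimmed constraints are positive on their domains, and
binary ones satisfy the hypothesis of Lemma~\ref{lem:monge}. So $W$ is a
product of factors of three kinds.
\begin{itemize}
\item A factor $[x_j\geq\alpha(x_i)]$ is equivalent to the implications
$z_{i,s}\Rightarrow z_{j,\alpha(s)}$, for those $s$ with $\alpha(s)\geq1$.
The factors involving $\beta$ are symmetric.
\item A positive unary factor $u(x_i)$ equals
$u(0)\prod_{s=1}^{k_i}\bigl(u(s)/u(s-1)\bigr)^{z_{i,s}}$.
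\item The remaining factors have the form $\gamma^{zz'}$, for bits $z,z'$
and $\gamma>1$. Introduce a new bit $w$, with implications
$w\Rightarrow z$ and $w\Rightarrow z'$ and a factor $(\gamma-1)^w$. Summing
over $w$ gives $1+(\gamma-1)zz'=\gamma^{zz'}$.
\end{itemize}
Apart from constants and implications, we are left with factors $(g/h)^z$,
where $g$ and $h$ come from a fixed finite set of positive integers.
Replace each such factor by a chain
\[
 w_1\Rightarrow\dots\Rightarrow w_{g-1}\Rightarrow z\Rightarrow
 w'_1\Rightarrow\dots\Rightarrow w'_{h-1}.
\]
The new bits have $g$ satisfying assignments if $z=1$ and $h$ if $z=0$, so
they contribute $h\cdot(g/h)^z$.

Thus $Z(I)$ is a polynomial-time computable rational multiple of the number
of solutions of a system of implications. Merge bits that imply each other,
and put $z\geq z'$ when $z$ implies $z'$. The solutions correspond to the
downsets of this partial order. Hence $\nCSP(\cG)\APred\nDown$, and
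Lemma~\ref{lem:dggj} completes the proof.
\end{proof}

We can now assemble Theorem~\ref{thm:main}. Part~1 is
Theorem~\ref{thm:fp}. Parts~2 and~3 combine Theorem~\ref{thm:easy} with the
\nBIS-hardness in Theorem~\ref{thm:hard}. Part~4 consists of the other two
statements of Theorem~\ref{thm:hard}.

\section{Algorithmic aspects}

The reductions of Section~\ref{sec:easy} are deterministic and exact. Each
produces at most one Boolean instance or partial order, whose count gives
$Z(I)$ up to a known factor. They and the algorithm of
Section~\ref{sec:fp} use only the functions in $\cG$ and the finite table
for $\sim$. Since Theorem~\ref{thm:main} concerns a fixed language, it is
enough that this table exists, and we have not given a procedure for
computing it from the language. Deciding which case of the classification
applies to a given language is a separate problem, which is solved
in~\cite[Section~7]{Chen}.

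\end{document}
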